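\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{example}{Example}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\cP}{{\cal P}}
\newcommand{\cC}{{\cal C}}
\newcommand{\cT}{{\cal T}}
\newcommand{\cE}{{\cal E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}

\begin{document}
\begin{center}{\Large\bf Non-Embedding Theorems for Wasserstein Spaces}\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Hilbert space embeds isometrically into $L_p$. Andoni, Naor and Neiman asked for which metric spaces $X$ the finite subsets of the Wasserstein space $\cP_2(X)$ embed, with bounded distortion, into $\cP_p(X)$. We show that for $1<p<2$ this fails for every Euclidean space of finite dimension at least three. More generally, for any $q>p$ there are $c>0$ and arbitrarily large $m$-point sets $Y\subset\cP_q(\R^3)$ such that
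$$ c_{\cP_p(\R^d)}(Y)\geq(\log m)^c\qquad\text{for all } d\leq(\log m)^c\ , $$
where the left side is the least distortion of an embedding of $Y$ into $\cP_p(\R^d)$.
\end{abstract}

\section{Introduction}
Let $(X,D)$ be a Polish metric space and $p\geq1$. The Wasserstein space $\cP_p(X)$ consists of the Borel probability measures on $X$ with a finite $p$-th moment, under the metric
\be\label{Wp} W_p(\mu,\nu):=\min_\pi\left[\int_{X\times X}D^p(z,z')\,d\pi(z,z')\right]^{1/p}\ , \ee
where $\pi$ runs over the plans with marginals $\mu$ and $\nu$.

These spaces are often regarded as nonlinear relatives of $L_p$. A basic feature of the $L_p$ scale is that $L_q$ is isometric to a subspace of $L_p$ whenever $1\leq p\leq q\leq2$ \cite{BDK}. With the case $q=2$ in mind, Andoni, Naor and Neiman \cite{ANN} asked, in their discussion of Bourgain's universality problem, for which $X$ there is a bi-Lipschitz embedding of $\cP_2(X)$ into $\cP_p(X)$. They also posed a less demanding version:
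\begin{quote}
For which $X$ do all finite subsets of $\cP_2(X)$ embed into $\cP_p(X)$ with uniformly bounded distortion?
\end{quote}
They noted that the line has this property, and left $\R^2$ and $\R^3$ open.

The first result of this paper is that for $1<p<2$ and $q>p$
\be\label{first} \sup\left\{c_{\cP_p(\R^d)}(Y)\ ;\ \ Y\subset\cP_q(\R^3)\ \text{finite}\right\}=\infty\qquad\text{for every } d\ . \ee
Thus, in this range of $p$, both versions of the question have a negative answer for $X=\R^d$, $d\geq3$, and for every compact Riemannian manifold of dimension at least three. Our method does not decide the case $X=\R^2$, nor the exponents $p=1$ (the one relevant to Bourgain's problem) and $p>2$.

The second result is the metric inequality behind (\ref{first}). It concerns Lipschitz maps from a high dimensional box into $\cP_p(\R^d)$. Suppose that such a map hardly changes under a typical, fairly long, random step. Let $\chi$ be drawn from a small family of well spread directions. Then, roughly speaking,
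\be\label{second} W_p^p\big(\text{one step along }\chi\big)\ \lesssim\ \frac1K\,W_p^p\big(K\text{ steps along }\chi\big)+\text{small errors}\ . \ee
The reason is that the mass flux along $\chi$ turns out to be almost the same in each of the $K$ steps. On the other hand, we construct such a map into $\cP_q(\R^3)$ for which one step has length of order $1$ and $K$ steps have length at most $K^{1/q}$. For $q>p$ this is incompatible with (\ref{second}).

\subsection{Overview}
Section~\ref{background} recalls earlier work and two cases in which the answer is positive. The main results, Theorems~\ref{th1}--\ref{th3}, are stated in Section~\ref{results}. Section~\ref{construction} constructs the measures in $\R^3$. Section~\ref{inequality} proves the precise form of (\ref{second}) and deduces (\ref{first}).

\subsection{Standing notations and assumptions}\label{notation}
\begin{enumerate}
\item $|\cdot|$ is the Euclidean norm of a vector, the Hilbert--Schmidt norm of a matrix, or the cardinality of a set. $|\cdot|_\infty$ is the maximum norm, and $p'=p/(p-1)$. The constants in $\lesssim$ and $O(\cdot)$ depend on $p$ and $q$ only.
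\item $c_Z(Y)$ is the infimum of ${\rm Lip}(f)\,{\rm Lip}(f^{-1})$ over the injections $f:Y\to Z$. A metric space {\it embeds locally} into $Z$ if $c_Z$ is bounded on its finite subsets.
\item\label{convex} We use (\ref{Wp}) also for non-negative measures of equal mass. Adding plans shows that $W_p^p$ is jointly convex and subadditive.
\item $n\geq4$ is a power of $2$, and $B_R:=\{-R,\ldots,R\}^n\subset\Z^n$. The vector $\sigma$ is uniformly distributed on $\{\pm1\}^n$.
\item\label{chi} Index the coordinates by the field with $n$ elements and set $\chi_t:=(-1)^{{\rm Tr}\,P(t)}$, where $P$ is a uniformly random polynomial of degree at most $3$. Any four coordinates of $\chi$ are independent fair signs (cf.\ \cite{Jo}). Hence, for $a\in\R^n$,
\be\label{moments} \E_\chi\langle a,\chi\rangle^2=|a|^2\ ,\qquad \E_\chi\langle a,\chi\rangle^4\leq3|a|^4\ . \ee
The set $\cC$ of values of $\chi$ has at most $n^4$ elements.
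\item $\|h\|:=n^{-1}\max_{\chi\in\cC}|\langle h,\chi\rangle|$. This is a norm on $\R^n$, and $\|\chi\|=1$ for $\chi\in\cC$.
\end{enumerate}

\section{Background}\label{background}
The closest earlier results are Theorems 1 and 2 of \cite{ANN}:
\begin{description}
\item{(a)} If $q>1$, then for every finite metric space $(Y,D)$ the snowflake $(Y,D^{1/q})$ embeds into $\cP_q(\R^3)$ with distortion arbitrarily close to $1$.
\item{(b)} If $1<p\leq2$ and $1/p<\theta\leq1$, there are arbitrarily large $m$-point spaces $(Y,D)$ for which $(Y,D^\theta)$ requires distortion $\gtrsim(\log m)^{\theta-1/p}$ in $\cP_p(\R^3)$.
\end{description}
Together they show that $\cP_q(\R^3)$ does not embed locally into $\cP_p(\R^3)$ if $1<q<p\leq2$. The same obstruction holds in this direction for the Lebesgue spaces. For $q>p$ the argument gives nothing, since a $1/q$-snowflake is then also a $1/p$-snowflake. For embeddings of Wasserstein spaces into Banach spaces see \cite{NS}, \cite{ANN} and the recent bi-H\"older results of \cite{LM}.

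The question does have a positive answer at the two extremes of the dimension.
\begin{example}
The quantile function embeds $\cP_2(\R)$ isometrically into $L_2$, hence into $L_p$. A finite subset of $L_p$ is isometric to a subset of some $\ell_p^M$. Up to scale, the latter embeds into $\cP_p(\R)$ by $v\mapsto M^{-1}\sum_i\delta_{v_i+iR}$, with $R$ large. So $\cP_2(\R)$ embeds locally into $\cP_p(\R)$.
\end{example}
\begin{example}\label{hilbert}
Let $X=\ell_2$, $1\leq p\leq2$ and $\mu,\nu\in\cP_2(X)$. The tensorization argument used by Gozlan \cite{Go} gives
$$ \lim_{M\to\infty}M^{-1/2}\,W_p(\mu^{\otimes M},\nu^{\otimes M})=W_2(\mu,\nu)\ . $$
Indeed, $\leq$ holds since $W_p\leq W_2$. For $\geq$, note that $M^{-1/2}|z-z'|$ dominates the $W_2$ distance between the empirical measures of $z,z'\in X^M$, and use the law of large numbers. As $X^M$ is isometric to $X$, the space $\cP_2(\ell_2)$ embeds locally into $\cP_p(\ell_2)$.
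\end{example}

Our construction combines two known techniques. The first is the use of non-crossing wires in $\R^3$, as in the proof of (a). The second is to add a small perturbation to a common background measure $\mu$. Wolansky \cite{Wo} studied the limit of $\eps^{-1}W_q(\mu+\eps\lambda^-,\mu+\eps\lambda^+)$ as $\eps\to0$. He identified it, in the sense of $\Gamma$-convergence, with a dual Sobolev norm weighted by $\mu$, and showed that optimizing $\mu$ produces $W_1$. We need a background in which both a power cost and a linear cost are available, and we prove the required estimates directly.

The proof of the inequality also has some standard ingredients. Averaging over a box in order to compare long steps with steps along sign vectors is familiar from metric cotype \cite{MN}. Lemma~\ref{potential} rests on a H\"older form of Ilmanen's insertion lemma \cite{FZ}, \cite{Kr}, and the supremum construction used there is, as far as we know, due to Kry\v stof \cite{Kr}. Lemma~\ref{velocity} is the boundedness of the Rademacher projection.

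\section{Description of the main results}\label{results}
\subsection{Distortion}
\begin{theorem}\label{th1}
Let $1<p<2$ and $p<q<\infty$. There is $c=c(p,q)>0$ with the following property. For arbitrarily large $m$ there is a set $Y\subset\cP_q(\R^3)$ of $m$ compactly supported measures such that
$$ c_{\cP_p(\R^d)}(Y)\geq(\log m)^c\qquad\text{for every } d\leq(\log m)^c\ . $$
\end{theorem}
A bi-Lipschitz embedding of base spaces induces one of the Wasserstein spaces. After a dilation, the measures of $Y$ are supported in any prescribed ball. This gives
\begin{corollary}
Let $X$ be a finite dimensional normed space or a compact Riemannian manifold, with $\dim X\geq3$. If $1<p<2$ and $q>p$, then $\cP_q(X)$ does not embed locally into $\cP_p(X)$. In particular, there is no bi-Lipschitz embedding of $\cP_2(X)$ into $\cP_p(X)$.
\end{corollary}
From Theorem~\ref{th1} and (a), (b) we get
\begin{corollary}
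Let $p,q\in(1,2]$. Then $\cP_q(\R^3)$ embeds locally into $\cP_p(\R^3)$ if and only if $p=q$.
\end{corollary}
\begin{remark}
By Bourgain's theorem \cite{Bo}, every $m$-point metric space embeds into Hilbert space, hence into $\cP_p(\R)$, with distortion $O(\log m)$. So the lower bound has the right form, although we do not optimize $c$. For $q=2$, Example~\ref{hilbert} shows that some restriction on $d$ is necessary.
\end{remark}

\subsection{A family of measures in $\R^3$}
\begin{theorem}\label{th2}
Let $q>1$ and let $N,S$ be positive integers. There are distinct, compactly supported measures $\nu_x\in\cP_q(\R^3)$, $x\in B_S$, such that, whenever the indices belong to $B_S$,
\be\label{upper} W_q(\nu_x,\nu_{x+h})\leq\min\left\{\frac{|h|_\infty}N\ ,\ \left(\frac{\|h\|}N\right)^{1/q}\right\}\ , \ee
\be\label{lower} W_q(\nu_x,\nu_{x+N\chi})\geq\frac1{15}\qquad\text{for all }\chi\in\cC\ . \ee
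\end{theorem}

\subsection{An inequality in $\cP_p(\R^d)$}
Let $d,N$ and $K\leq L$ be positive integers, and set
$$ S_0:=5nLN\ ,\qquad S:=S_0+5LN\ . $$
Let $w$ be uniformly distributed on $B_{LN}$. We consider a map $f$ from $B_S$ to the finitely supported probability measures on $\R^d$. We assume the following, whenever all the arguments of $f$ belong to $B_S$:
\begin{description}
\item{${\bf H_1}$} \ $W_p(f(x),f(x'))\leq|x-x'|_\infty/N$.
\item{${\bf H_2}$} \ $\E_w W_p^p(f(x),f(x+w))\leq\alpha^p$.
\item{${\bf H_3}$} \ $W_p(f(x),f(x+KN\chi))\leq\beta$ for all $\chi\in\cC$.
\end{description}
\begin{theorem}\label{th3}
Let $1<p<2$ and assume ${\bf H_1}$--${\bf H_3}$. Then, for any $\eta\in(0,1)$,
$$ \frac1{|B_{S_0}|}\sum_{x\in B_{S_0}}\E_\chi W_p^p\big(f(x),f(x+N\chi)\big)\ \lesssim\ \frac{\beta^p}K+\alpha^p+K\cE+n^{5/2}N^{1-p}\ , $$
where
$$ \cE:=\eta^{p-1}+\frac K{L\sqrt\eta}+\left(\frac{d\alpha}\eta\right)^{1/p}\ . $$
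\end{theorem}
\begin{remark}
For the measures of Theorem~\ref{th2} one has $\beta=K^{1/q}$. The term $\beta^p/K$ is therefore small exactly when $q>p$.
\end{remark}

\section{Proof of Theorem~\ref{th2}}\label{construction}
\subsection{The network}
Choose $T$ so large that $A:=B_T$ and $P:=B_{S+T}$ satisfy $|P|\leq2|A|$. We form a graph on $P$ with two kinds of edges, each given a fixed orientation:
\begin{itemize}
\item a {\it resistor} for each pair $(a,a+e_i)$ in $P$, with the common weight
$$ r:=4^{q-1}|A|^{q-1}/(nN^q)\ ; $$
\item a {\it gap} $e$ for each pair of distinct points $a,b\in P$, with the weight $\gamma_e:=\|a-b\|/N$.
\end{itemize}
Pick a point $z_a\in\R^3$ for each vertex and a point $o_e\in\R^3$ for each edge, so that no four of these points are coplanar. The edge $e=(a,b)$ is drawn as the wire $[z_a,o_e]\cup[o_e,z_b]$. Two of these segments can meet only at a common endpoint.

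Remove the open middle third of every segment $[z_a,o_e]$, $e=(a,b)$. The rest of the network splits into disjoint compact sets $Y_a\ni z_a$, $a\in P$. By compactness there is $\kappa>0$ such that
\be\label{sep}
\begin{array}{c}\text{two points of the network at distance less than $\kappa$ lie}\\ \text{in the same set $Y_a$ or on the same segment $[z_a,o_e]$.}\end{array}
\ee

The background measure $\mu$ depends on a large $\Lambda$ and a small $\eps$. Each wire contains a {\it core}.
\begin{itemize}
\item The core of a resistor is the middle third of $[z_a,o_e]$. If $l_e$ is its length, it carries the constant linear density $\rho_e$ defined by $l_e\rho_e^{1-q}=r$.
\item The core of a gap is the open interval of length $(\gamma_e\eps^{q-1})^{1/q}$ centered at the midpoint of $[z_a,o_e]$. It carries no mass.
\end{itemize}
The other three straight pieces of each wire carry the linear density $\Lambda$. Finally, we put an atom of mass $\sqrt\eps$ at each point which is an endpoint of a piece or of a core. This defines $\mu$. For $x\in B_S$ let
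$$ \lambda_x:=\frac1{|A|}\sum_{a\in A}\delta_{z_{a+x}}\ ,\qquad \mu_x:=\mu+\eps\lambda_x\ . $$
The measures $\mu_x$ are distinct and have equal masses. Below, $o(1)$ refers to $\eps\to0$ with everything else fixed.

\subsection{The upper bound}
Let $\mu'$ be a measure of constant density $\rho$ on a segment $[z,z']$ of length $l$. The monotone plan from $\mu'+t\delta_z$ to $\mu'+t\delta_{z'}$ moves each point by at most $t/\rho$. Its cost is therefore at most $(\rho l+t)(t/\rho)^q$. Moving the mass $t$ across the core of a gap $e$ costs $t\gamma_e\eps^{q-1}$.

Let $v$ be a flow on the graph such that
$$ \sum_{e=(a,b)}v_e(\delta_{z_b}-\delta_{z_a})=\lambda_{x+h}-\lambda_x\ . $$
Apply the above plans with $t=\eps|v_e|$ on the four parts of each wire $e$, in the direction of the flow. For small $\eps$ the required masses are available in the atoms of size $\sqrt\eps$. Leaving the remaining mass in place, we obtain a plan from $\mu_x$ to $\mu_{x+h}$. Thus, with $\ell_e$ the length of the wire $e$,
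\be\label{flow} \eps^{-q}W_q^q(\mu_x,\mu_{x+h})\leq r\sum_{\rm resistors}|v_e|^q+\sum_{\rm gaps}\gamma_e|v_e|+\Lambda^{1-q}\sum_e\ell_e|v_e|^q+o(1)\ . \ee

We use two flows. In both, the mass $1/|A|$ is sent from $a+x$ to $a+x+h$ for every $a\in A$.

In the first flow this mass goes through the gap joining these two vertices. The first two sums in (\ref{flow}) then add up to $\|h\|/N$.

In the second flow it goes along resistors, correcting the coordinates one after the other. A resistor in the direction $e_i$ is used by at most $|h_i|$ of these paths, and there are at most $2|A|$ such resistors. The first two sums in (\ref{flow}) then add up to at most
$$ 2|A|\,r\sum_{i=1}^n\left(\frac{|h_i|}{|A|}\right)^q\leq\frac{4^q}2\left(\frac{|h|_\infty}N\right)^q\ . $$

There are finitely many pairs $(x,h)$, and both bounds are positive for $h\neq0$. Fixing $\Lambda$ large, we get for all small $\eps$
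\be\label{upper1} W_q(\mu_x,\mu_{x+h})\leq5\eps\min\left\{|h|_\infty/N\ ,\ (\|h\|/N)^{1/q}\right\}\ . \ee

\subsection{The lower bound}
Fix $\chi\in\cC$. Define $u$ on the support of $\mu$ as follows. It equals $\langle a,\chi\rangle/(nN)$ at $z_a$, is constant on each connected component of the network with the cores removed, and is affine on the core of each resistor. On such a core its slope is $\theta_e:=1/(nNl_e)$. Across the core of a gap it jumps by at most $\gamma_e$. Moreover,
\be\label{gain} \int u\,d(\mu_{x+N\chi}-\mu_x)=\eps\ . \ee
For a resistor $e=(a,b)$, let $Z_e$ be the set of points of $[z_a,o_e]$ within distance $\eps\theta_e^{q'-1}$ of its core. We claim that, for small $\eps$ and all $z,z'$ in the support of $\mu$,
\be\label{dual} u(z')-u(z)\leq\eps^{1-q}|z-z'|^q+\eps\sum_{\rm resistors}\theta_e^{q'}\,{\bf 1}_{Z_e}(z)\ . \ee
If $|z-z'|\geq\kappa$ this is clear, since $u$ is bounded independently of $\eps$. Otherwise we may assume $u(z)\neq u(z')$. By (\ref{sep}), both points lie on one segment $[z_a,o_e]$.

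If $e$ is a gap, the points lie on opposite sides of its core, so $\gamma_e\leq\eps^{1-q}|z-z'|^q$. If $e$ is a resistor, the left side of (\ref{dual}) is at most $\theta_e|z-z'|$. This is bounded by the first term on the right when $|z-z'|\geq\eps\theta_e^{q'-1}$. In the remaining case $z\in Z_e$, and it is bounded by the second term. This proves (\ref{dual}).

We have $\mu_x(Z_e)=\rho_el_e+o(1)$. Since $(q-1)(q'-1)=1$,
$$ \sum_{\rm resistors}\theta_e^{q'}\rho_el_e=\sum_{\rm resistors}(nN)^{-q'}r^{1-q'}\leq2n|A|\,(nN)^{-q'}r^{1-q'}=\frac12\ . $$
Integrate (\ref{dual}) against an optimal plan and use (\ref{gain}). For small $\eps$ we obtain
\be\label{lower1} W_q^q(\mu_x,\mu_{x+N\chi})\geq\eps^q\left(\tfrac12-o(1)\right)\geq(\eps/3)^q\ . \ee
Normalizing the common mass of the $\mu_x$ and dilating $\R^3$ multiplies all the distances by one factor, which we choose to be $1/(5\eps)$. Then (\ref{upper1}, \ref{lower1}) become (\ref{upper}, \ref{lower}). $\Box$

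\section{Proof of Theorems~\ref{th1}\,\&\,\ref{th3}}\label{inequality}
Throughout this section $1<p<2$.

\subsection{Auxiliary results}
Let $\cT$ be the set of $\phi\in C^1(\R^d)$ such that $|\nabla\phi(z)-\nabla\phi(z')|\leq|z-z'|^{p-1}$ for all $z,z'$. Write $\|\phi\|_\mu:=\left(\int|\nabla\phi|^{p'}d\mu\right)^{1/p'}$. For $\phi\in\cT$,
\be\label{taylor} |\phi(z')-\phi(z)-\nabla\phi(z)\cdot(z'-z)|\leq|z-z'|^p\ . \ee
Integration against an optimal plan gives
\be\label{compare} \|\phi\|_\nu\leq\|\phi\|_\mu+W_p^{p-1}(\mu,\nu)\ ,\qquad \left|\int\phi\,d(\nu-\mu)\right|\leq\|\phi\|_\mu W_p(\mu,\nu)+W_p^p(\mu,\nu)\ . \ee
The first lemma shows that such functions detect $W_p$.

\begin{lemma}\label{potential}
There is $c_p>0$, depending only on $p$, with the following property. For any finitely supported probability measures $\mu,\nu$ on $\R^d$ there is $\phi\in\cT$ such that
$$ \|\phi\|_\mu\leq2W_p^{p-1}(\mu,\nu)\ ,\qquad \int\phi\,d(\nu-\mu)\geq c_pW_p^p(\mu,\nu)\ . $$
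\end{lemma}

From now on $f$ is as in Theorem~\ref{th3}. The next lemma provides velocities which depend linearly on the direction.

\begin{lemma}\label{velocity}
For each $x\in B_{S-1}$ there is a matrix field $U_x:\R^d\to\R^{d\times n}$ such that $\int|U_x|^p\,df(x)\lesssim1$ and, for all $\phi\in\cT$ and $\chi\in\cC$,
$$ \left|\E_\sigma\Big[\langle\sigma,\chi\rangle\int\phi\,d\big(f(x+\sigma)-f(x)\big)\Big]-\frac1N\int\nabla\phi\cdot U_x\chi\,df(x)\right|\leq\sqrt n\,N^{-p}\ . $$
\end{lemma}

Fix an integer $s$ with $0\leq s\leq KN$. For a finitely supported $j:\Z^n\to\R^{d\times n}$ let
$$ T_\chi j(x):=\E_w\big[j(x+s\chi+w)-j(x+w)\big]\chi\ \in\R^d\ . $$
\begin{lemma}\label{fourier}
$\displaystyle\sum_{x\in\Z^n}\E_\chi|T_\chi j(x)|^2\lesssim(K/L)^2\sum_{x\in\Z^n}|j(x)|^2$.
\end{lemma}

Let $I:=B_{S-LN-1}$. For $x\in I$ define the averaged measure, and the averaged flux tested against a vector field $V$, by
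$$ g(x):=\E_wf(x+w)\ ,\qquad \Gamma(x,\chi,V):=\E_w\int V\cdot U_{x+w}\chi\ df(x+w)\ . $$
By convexity (Section~\ref{notation}-\ref{convex}), $g$ satisfies ${\bf H_1}$ and ${\bf H_3}$, and
\be\label{fg} W_p(f(x),g(x))\leq\alpha\ ,\qquad \E_wW_p(f(x+w),g(x))\leq2\alpha\ . \ee
If $x$ and $x+s\chi$ belong to $I$, let
$$ \Theta_s(x,\chi):=\sup_V\big|\Gamma(x+s\chi,\chi,V)-\Gamma(x,\chi,V)\big|\ . $$
The supremum is over all $V:\R^d\to\R^d$ such that
\be\label{admissible} |V(z)-V(z')|\leq|z-z'|^{p-1}\ ,\qquad \int|V|^{p'}dg(x)\leq1\ ,\qquad \int|V|^{p'}dg(x+s\chi)\leq1\ . \ee
For all other $(x,\chi)$ let $\Theta_s(x,\chi):=0$. The main step is to show that the flux is almost constant along $\chi$.

\begin{lemma}\label{flux}
$\displaystyle\sum_x\E_\chi\Theta_s(x,\chi)\lesssim|B_S|\,\cE$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{potential}]
Let $\pi$ be an optimal plan. By Kantorovich duality \cite{Vi} there are functions $\psi_0,\psi_1$ on the supports of $\mu,\nu$ such that $\psi_1(z')-\psi_0(z)\leq|z-z'|^p$, with equality on the support of $\pi$. Set
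$$ a(\zeta):=\min_z\left[\psi_0(z)+2^{p-1}|\zeta-z|^p\right]\ ,\qquad b(\zeta):=\max_{z'}\left[\psi_1(z')-2^{p-1}|\zeta-z'|^p\right]\ . $$
By the convexity of $|\cdot|^p$ we have $b\leq a$. Write $\delta_k^2u:=u(\cdot+k)+u(\cdot-k)-2u$. Since $p\leq2$,
$$ |\zeta+k|^p+|\zeta-k|^p\leq2(|\zeta|^2+|k|^2)^{p/2}\leq2|\zeta|^p+2|k|^p\ . $$
Hence $\delta_k^2a\leq2^p|k|^p$ and $\delta_k^2b\geq-2^p|k|^p$.

Let ${\cal S}$ be the class of all real functions $u\leq a$ such that $\delta_k^2u\geq-2^p|k|^p$ for every $k$. Let $\psi$ be its pointwise supremum. Then $b\leq\psi\leq a$ and $\psi\in{\cal S}$. For each $k$ the function
$$ \tfrac12\big[\psi(\cdot+k)+\psi(\cdot-k)\big]-2^{p-1}|k|^p $$
also belongs to ${\cal S}$, so it is at most $\psi$. We conclude that
\be\label{zyg} |\delta_k^2\psi|\leq2^p|k|^p\ . \ee

By (\ref{zyg}), consecutive terms of the sequence $2^i[\psi(\zeta+2^{-i}k)-\psi(\zeta)]$ differ by at most $2^{i(1-p)}|k|^p$. So the sequence has a limit $\Psi(\zeta,k)$, and
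$$ \psi(\zeta+k)-\psi(\zeta)-\Psi(\zeta,k)=O(|k|^p)\ . $$
Applying (\ref{zyg}) to the points $\zeta+2^{1-i}k$, $\zeta+2^{1-i}k'$ and their midpoint shows that $\Psi(\zeta,\cdot)$ is additive. It is locally bounded, hence linear. Thus $\psi$ is differentiable, with Taylor remainder $O(|k|^p)$. Expanding $\psi(\zeta+h+k)$, $|k|=|h|$, around $\zeta$ and around $\zeta+h$ gives
$$ |\nabla\psi(\zeta+h)-\nabla\psi(\zeta)|\leq C_p|h|^{p-1}\ , $$
where $C_p\geq p$ depends only on $p$.

Now let $(z,z')$ be in the support of $\pi$. Then
$$ \psi(z')-\psi(z)\geq b(z')-a(z)\geq\psi_1(z')-\psi_0(z)=|z-z'|^p\ . $$
At the midpoint $\zeta_0$ of $z$ and $z'$,
$$ a(\zeta_0)\leq\psi_0(z)+\tfrac12|z-z'|^p=\psi_1(z')-\tfrac12|z-z'|^p\leq b(\zeta_0)\ . $$
Therefore $\psi_0(z)+2^{p-1}|\cdot-z|^p$ touches $\psi$ from above at $\zeta_0$, and $|\nabla\psi(\zeta_0)|=p|z-z'|^{p-1}$. It follows that $|\nabla\psi(z)|\leq2C_p|z-z'|^{p-1}$. The lemma holds with $\phi=\psi/C_p$ and $c_p=1/C_p$.
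\end{proof}

\begin{proof}[Proof of Lemma~\ref{velocity}]
For each $\sigma$ take an optimal plan from $f(x)$ to $f(x+\sigma)$. Let $\Delta_\sigma(z)$ be the conditional mean of $z'-z$ given $z$, and let it be zero off the support of $f(x)$. By ${\bf H_1}$ and Jensen's inequality, $\int|\Delta_\sigma|^p\,df(x)\leq N^{-p}$. By (\ref{taylor}),
$$ \left|\int\phi\,d\big(f(x+\sigma)-f(x)\big)-\int\nabla\phi\cdot\Delta_\sigma\,df(x)\right|\leq N^{-p}\ . $$
Define $U_x:=N\,\E_\sigma[\Delta_\sigma\sigma^T]$. Since $\E_\sigma|\langle\sigma,\chi\rangle|\leq\sqrt n$, the second assertion follows.

For the first one, use H\"older's inequality and the Khintchine--Kahane inequality $(\E_\sigma|U\sigma|^{p'})^{1/p'}\lesssim|U|$. At every point $z$,
$$ |U_x|^2=N\,\E_\sigma\big[\Delta_\sigma\cdot U_x\sigma\big]\lesssim N\big(\E_\sigma|\Delta_\sigma|^p\big)^{1/p}|U_x|\ . $$
Hence $|U_x|^p\lesssim N^p\,\E_\sigma|\Delta_\sigma|^p$, which we integrate against $f(x)$.
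\end{proof}

\begin{proof}[Proof of Lemma~\ref{fourier}]
Let $M:=2LN+1$. The characteristic function of $w$ is
$$ \hat w(\xi)=\prod_{i=1}^n\frac{\sin(M\xi_i/2)}{M\sin(\xi_i/2)}\ ,\qquad\xi\in[-\pi,\pi]^n\ . $$
Recall the identity $M^2\sin^{-2}(Mt)=\sum_{l=0}^{M-1}\sin^{-2}(t+l\pi/M)$. For some $l\neq0$ the point $t+l\pi/M$ is within $\pi/M$ of $\pi\Z$. So the sum is at least $\sin^{-2}t+M^2/\pi^2$. With $t=\xi_i/2$ and $|\sin t|\geq|\xi_i|/\pi$ this gives
$$ |\hat w(\xi)|^{-2}\geq\prod_i\left(1+\frac{M^2\xi_i^2}{\pi^4}\right)\geq\frac{M^2|\xi|^2}{\pi^4}\ . $$
The Fourier transform of $T_\chi j$ at $\xi$ has norm at most $s\,|\langle\xi,\chi\rangle|\,|\hat w(\xi)|\,|\hat j(\xi)\chi|$. Apply the Cauchy--Schwarz inequality and (\ref{moments}) to the real and imaginary parts of each row of $\hat j(\xi)$. We get
$$ \E_\chi\big[\langle\xi,\chi\rangle^2|\hat j(\xi)\chi|^2\big]\leq3|\xi|^2|\hat j(\xi)|^2\ . $$
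By Plancherel's theorem the lemma holds with the factor $3\pi^4s^2/M^2\lesssim(K/L)^2$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{flux}]
For each $k\in\Z$ partition $\R^d$ by a grid of half-open cubes of side $\eta2^k/\sqrt d$, translated by a uniformly random vector. A {\it cell} is a pair $c=(k,Q)$, where $Q$ is a cube of the $k$-th grid. We write $r_c:=2^k$ and $Q_c:=Q$, and we let $z_c$ be the center of $Q$. For $x\in B_{S-1}$ set
$$ E_c(x):=\left\{z\in Q_c\ ;\ r_c/2<|U_x(z)|\leq r_c\right\}\ , $$
$$ m_c(x):=f(x)\big(E_c(x)\big)\ ,\qquad j_c(x):=\int_{E_c(x)}U_x\,df(x)\ . $$
Let $m_c$ and $j_c$ vanish outside $B_{S-1}$. Only finitely many of these functions are non-zero. For fixed $x$ the sets $E_c(x)$ partition $\{U_x\neq0\}$. By Lemma~\ref{velocity},
\be\label{mass} |j_c(x)|\leq r_cm_c(x)\ ,\qquad\sum_cr_c^pm_c(x)\lesssim1\ . \ee

Fix $x,\chi$ such that $x_0:=x$ and $x_1:=x+s\chi$ belong to $I$, and fix $V$ satisfying (\ref{admissible}). We bound $|\Gamma(x_1,\chi,V)-\Gamma(x_0,\chi,V)|$ by quantities which do not involve $V$.

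\medskip\noindent
{\it Step 1: freezing $V$ on the cells.} Let $V_c:=V(z_c)$ if $|V(z_c)|\geq2(\eta r_c)^{p-1}$, and $V_c:=0$ otherwise. The diameter of $Q_c$ is $\eta r_c$. Hence $|V-V_c|\leq3(\eta r_c)^{p-1}$ on $Q_c$, and
\be\label{Vc} V_c\neq0\quad\Longrightarrow\quad|V_c|\leq2|V|\ \ \text{ and }\ \ (\eta r_c)^{p-1}\leq|V|\quad\text{on }Q_c\ . \ee
Replacing $V$ by $V_c$ on each set $E_c$, we get
\be\label{step1} \Big|\Gamma(x_1,\chi,V)-\Gamma(x_0,\chi,V)-\sum_cV_c\cdot T_\chi j_c(x)\Big|\lesssim\eta^{p-1}\big[R(x_0,\chi)+R(x_1,\chi)\big]\ , \ee
where
$$ R(y,\chi):=\E_w\int|U_{y+w}|^{p-1}|U_{y+w}\chi|\,df(y+w)\ . $$
By (\ref{moments}) and Lemma~\ref{velocity}, $\E_\chi R(y,\chi)\lesssim1$ for every $y\in I$.

Next we split $j_c=\sum_{i\in\Z}j_{c,i}$, where $j_{c,i}:=j_c\,{\bf 1}_{\{2^{i-1}<m_c\leq2^i\}}$. The terms $j_{c,i}$ are treated according to the size of $2^i$ relative to
$$ M_c:=g(x_0)(Q_c)+g(x_1)(Q_c)\ . $$

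\noindent
{\it Step 2: the terms with $2^i\leq4M_c$.} Define
$$ H_c(x,\chi)^2:=r_c^{-2}\sum_i2^{-i}|T_\chi j_{c,i}(x)|^2\ ,\qquad H^2:=\sum_cr_c^pH_c^2\ . $$
By (\ref{mass}), $r_c^{-2}\sum_i2^{-i}|j_{c,i}|^2\leq m_c$ pointwise. So Lemma~\ref{fourier} and (\ref{mass}) imply
\be\label{H} \sum_x\E_\chi H(x,\chi)^2\lesssim(K/L)^2|B_S|\ . \ee
The Cauchy--Schwarz inequality, first in $i$ and then in $c$, gives
$$ \sum_c|V_c|\sum_{2^i\leq4M_c}|T_\chi j_{c,i}(x)|\leq\sum_c|V_c|\sqrt{8M_c}\;r_cH_c\leq\Big(8\sum_c|V_c|^2r_c^{2-p}M_c\Big)^{1/2}H\ . $$
By (\ref{Vc}),
$$ \sum_c|V_c|^2r_c^{2-p}M_c\leq4\int|V|^2\sum_{k\,:\,(\eta2^k)^{p-1}\leq|V|}2^{k(2-p)}\ d\big(g(x_0)+g(x_1)\big)\lesssim\eta^{p-2}\ . $$
Here we summed the geometric series, using $p<2$. We then used $2+(2-p)/(p-1)=p'$ and (\ref{admissible}). Therefore
\be\label{step2} \sum_c|V_c|\sum_{2^i\leq4M_c}|T_\chi j_{c,i}(x)|\lesssim\eta^{-1/2}H(x,\chi)\ . \ee

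\noindent
{\it Step 3: the terms with $2^i>4M_c$.} For $y\in I$ call a cell {\it overloaded at $(y,w)$} if $m_c(y+w)>2g(y)(Q_c)$. Let $O(y,w)$ be the union of the sets $E_c(y+w)$ over these cells, and set
$$ D(y,\chi):=\left(\E_w\int_{O(y,w)}|U_{y+w}\chi|^p\,df(y+w)\right)^{1/p}\ . $$
If $2^i>4M_c$, $y\in\{x_0,x_1\}$ and $j_{c,i}(y+w)\neq0$, then $c$ is overloaded at $(y,w)$. We estimate the two terms of $T_\chi$ separately, using (\ref{Vc}). Since $\E_w\int|V|^{p'}df(y+w)=\int|V|^{p'}dg(y)\leq1$, H\"older's inequality gives
\be\label{step3} \sum_c|V_c|\sum_{2^i>4M_c}|T_\chi j_{c,i}(x)|\leq2\big[D(x_0,\chi)+D(x_1,\chi)\big]\ . \ee

We now estimate $D$. For fixed $y$ the set $O(y,w)$ does not depend on $\chi$, and $\E_\chi|U\chi|^p\leq|U|^p$. Hence
$$ \E_\chi D(y,\chi)^p\leq\E_w\sum_{c\ {\rm overloaded}}r_c^p\,m_c(y+w)\ . $$
Let $\pi$ be an optimal plan from $f(y+w)$ to $g(y)$, chosen independently of the grids. If $c$ is overloaded, then $\pi$ sends at least half of the mass of $E_c(y+w)$ outside $Q_c$. Let $r(z)=2^k$ be defined by $2^{k-1}<|U_{y+w}(z)|\leq2^k$, with $r(z)=0$ where $U_{y+w}$ vanishes. The last sum is then at most
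$$ 2\int r(z)^p\,{\bf 1}\{z,z'\text{ are separated by the grid of scale }r(z)\}\ d\pi(z,z')\ . $$
The probability of this separation is at most $d|z-z'|/(\eta r(z))$. By H\"older's inequality and (\ref{mass}),
$$ \int r(z)^{p-1}|z-z'|\,d\pi\lesssim W_p\big(f(y+w),g(y)\big)\ . $$
Together with (\ref{fg}), this yields
\be\label{D} \E_{\rm grids}\,\E_\chi D(y,\chi)^p\lesssim d\alpha/\eta\qquad\text{for every }y\in I\ . \ee

\noindent
{\it Step 4.} From (\ref{step1}, \ref{step2}, \ref{step3}), for any position of the grids,
$$ \Theta_s(x,\chi)\lesssim\eta^{-1/2}H(x,\chi)+\sum_{y\in\{x,\,x+s\chi\}}\big[\eta^{p-1}R(y,\chi)+D(y,\chi)\big]\ . $$
For fixed $\chi$, sum over all $x$ such that $x,x+s\chi\in I$. Each $y\in I$ then occurs at most twice. Now average over $\chi$ and over the grids. The lemma follows from (\ref{H}), (\ref{D}), the bound on $\E_\chi R$, and H\"older's inequality.
\end{proof}

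\subsection{Proof of Theorem~\ref{th3}}
Fix $x\in B_{S_0}$ and $\chi\in\cC$. The points $x+t\chi$, $0\leq t\leq KN$, together with all points within $|\cdot|_\infty$ distance $2$ of them, belong to $I$. Let
$$ \omega:=W_p\big(g(x),g(x+N\chi)\big)\leq1\ . $$
Take $\phi$ from Lemma~\ref{potential} for this pair of measures, and set
$$ F(y):=\int\phi\,df(y)\ ,\qquad G(y):=\int\phi\,dg(y)=\E_wF(y+w)\ . $$
By Lemma~\ref{potential}, (\ref{compare}) and ${\bf H_3}$,
\be\label{ends} G(x+N\chi)-G(x)\geq c_p\omega^p\ ,\qquad G(x+KN\chi)-G(x)\leq2\omega^{p-1}\beta+\beta^p\ . \ee

We first express the increments of $G$ through the flux. Let $\partial_i$ be the forward difference in the direction $e_i$. If $|y-x|_\infty\leq3LN$, then $W_p(f(y),g(x))\leq4L$ by ${\bf H_1}$. So (\ref{compare}) gives $\|\phi\|_{f(y)}\leq6L$ and $|\partial_iF(y)|\leq7L/N$.

Let $y=x+t\chi$, $0\leq t\leq KN$, and let $|\tilde y-y|_\infty\leq1$. The laws of $y+w$ and $\tilde y+w$ differ by at most $n/(LN)$ in the $\ell_1$ norm. Hence $|\partial_iG(\tilde y)-\partial_iG(y)|\leq7n/N^2$. Changing one coordinate at a time, we obtain
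$$ \Big|G(y+h)-G(y)-\sum_ih_i\,\partial_iG(y)\Big|\leq7n^2/N^2\qquad\text{for all }h\in\{\pm1\}^n\ . $$
Use this with $h=\chi$ and with $h=\sigma$. Since $\E_\sigma[\langle\sigma,\chi\rangle\sigma]=\chi$,
$$ G(y+\chi)-G(y)=\E_\sigma\big[\langle\sigma,\chi\rangle\big(G(y+\sigma)-G(y)\big)\big]+O(n^{5/2}N^{-2})\ . $$
Lemma~\ref{velocity}, applied at $y+w$ and averaged over $w$, turns this into
\be\label{increment} G(y+\chi)-G(y)=N^{-1}\Gamma(y,\chi,\nabla\phi)+O(n^{5/2}N^{-p})\ . \ee

Summing (\ref{increment}) along the line gives
\begin{multline}\label{linear} G(x+KN\chi)-G(x)-K\big[G(x+N\chi)-G(x)\big]\\
=\frac1N\sum_{k=0}^{K-1}\sum_{t=0}^{N-1}\Big[\Gamma\big(x+(kN+t)\chi,\chi,\nabla\phi\big)-\Gamma\big(x+t\chi,\chi,\nabla\phi\big)\Big]+O(Kn^{5/2}N^{1-p})\ .
\end{multline}
By (\ref{compare}) and ${\bf H_1}$, $\|\phi\|_{g(x+t\chi)}\leq2+K^{p-1}\leq3K$ for $0\leq t\leq KN$. So $V=\nabla\phi/(3K)$ satisfies (\ref{admissible}) for each pair of points in (\ref{linear}). Let
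$$ \overline\Theta(x,\chi):=\frac1{KN}\sum_{k=0}^{K-1}\sum_{t=0}^{N-1}\Theta_{kN}(x+t\chi,\chi)\ . $$
Then (\ref{ends}, \ref{linear}) imply
$$ c_pK\omega^p\leq2\omega^{p-1}\beta+\beta^p+3K^2\,\overline\Theta(x,\chi)+O(Kn^{5/2}N^{1-p})\ . $$
By Young's inequality, $2\omega^{p-1}\beta\leq\frac12c_p\omega^p+O(\beta^p)$. By (\ref{fg}), $W_p(f(x),f(x+N\chi))\leq\omega+2\alpha$. Therefore
$$ W_p^p\big(f(x),f(x+N\chi)\big)\lesssim\frac{\beta^p}K+\alpha^p+K\,\overline\Theta(x,\chi)+n^{5/2}N^{1-p}\ . $$
Finally, $|B_S|\leq(1+1/n)^n|B_{S_0}|\leq3|B_{S_0}|$. So by Lemma~\ref{flux} the average of $\overline\Theta$ over $x\in B_{S_0}$ and over $\chi$ is $O(\cE)$. $\Box$

\subsection{Proof of Theorem~\ref{th1}}
Let $a>0$ be small, depending only on $p$ and $q$, and let $n$ be a large power of $2$. Choose
$$ K:=\lceil n^a\rceil\ ,\qquad\eta:=K^{-2/(p-1)}\ ,\qquad L:=\lceil K^3/\eta\rceil\ ,\qquad N:=\lceil n^{3/(p-1)}\rceil\ . $$
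Let $Y:=\{\nu_x\ ;\ x\in B_S\}$ be given by Theorem~\ref{th2}, with $S=5(n+1)LN$. Its cardinality $m=(2S+1)^n$ satisfies $\log m\lesssim n\log n$.

Suppose that $d\leq n^a$ and $c_{\cP_p(\R^d)}(Y)<D$. Finitely supported measures are dense in $\cP_p(\R^d)$, and dilations of $\R^d$ rescale $W_p$. Hence there is a map $f$ from $B_S$ to the finitely supported measures such that
$$ D^{-1}W_q(\nu_x,\nu_{x'})\leq W_p\big(f(x),f(x')\big)\leq W_q(\nu_x,\nu_{x'})\ . $$
By (\ref{upper}), $f$ satisfies ${\bf H_1}$, and it satisfies ${\bf H_3}$ with $\beta=K^{1/q}$.

To check ${\bf H_2}$, note that each $\langle w,\chi\rangle$ is a sum of $n$ independent symmetric variables bounded by $LN$. Since $|\cC|\leq n^4$, the standard bound on the maximum of subgaussian variables gives
$$ \E_w\|w\|\leq LN\sqrt{2\log(2n^4)/n}\ . $$
By (\ref{upper}) and Jensen's inequality, ${\bf H_2}$ holds with
$$ \alpha=\left(L\sqrt{2\log(2n^4)/n}\right)^{1/q}\ . $$

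The quantities $K$, $L$, $1/\eta$ and $d$ are all at most $n^{O(a)}$. So, if $a$ is small and $n$ is large, then $\alpha\leq n^{-1/(3q)}$, and each of
$$ \alpha^p\ ,\qquad K\eta^{p-1}\ ,\qquad\frac{K^2}{L\sqrt\eta}\ ,\qquad K\left(\frac{d\alpha}\eta\right)^{1/p}\ ,\qquad n^{5/2}N^{1-p} $$
is at most $1/K$. Theorem~\ref{th3} and (\ref{lower}) now give $(15D)^{-p}\lesssim K^{p/q-1}$, that is,
$$ D\gtrsim n^{a(1/p-1/q)}\ . $$
For large $n$ we have $n\geq\sqrt{\log m}$. The theorem follows with $c=\frac a3\left(\frac1p-\frac1q\right)$. $\Box$

\end{document}
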